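\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rot}{\mathrm{rot}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\F}{\mathbb{F}}

\title{The Markoff Group in Prime Moduli\\ without the Classification of Finite Simple Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Markoff group permutes the non-zero solutions of $x^2+y^2+z^2=xyz$ over $\F_p$, taken up to sign changes. Meiri and Puder proved that for most primes the resulting permutation group is alternating or symmetric. When $p\equiv3\,(4)$, their proof depends on the classification of finite simple groups.

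We give a short proof of their theorem, under the same hypotheses, which quotes only Jordan's theorem on cycles of prime length and Weil's bound for curves. The new step is an inequality between two traces, which shows that the group is doubly transitive whenever it is primitive.
\end{abstract}

\tableofcontents

\section{Introduction}

The Markoff equation is
\begin{equation}\label{eq:markoff}
x^2+y^2+z^2=xyz.
\end{equation}
It is preserved by the permutations of the coordinates and by the Vieta involution $R_3(x,y,z)=(x,y,xy-z)$. Together these maps generate the Markoff group $\Gamma$.

\subsection*{Prime Moduli}

Let $p\ge5$ be a prime, and write $X^*(p)$ for the set of solutions of \eqref{eq:markoff} in $\F_p^{\,3}$ other than $(0,0,0)$. Bourgain, Gamburd and Sarnak \cite{BGS} showed that $\Gamma$ is transitive on $X^*(p)$ for a set of primes of density $1$. Chen \cite{Chen} extended this to all but finitely many primes (see also Martin \cite{Martin}), and a recent preprint of Jabara \cite{Jabara} treats every $p\ge5$.

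Identify two solutions if they differ by changing the signs of two coordinates. Let $[x,y,z]$ be the class of $(x,y,z)$, let $Y^*(p)$ be the set of classes, and let $Q_p$ be the group of permutations of $Y^*(p)$ induced by $\Gamma$. It is conjectured in \cite{CGMP} and in \cite{MP} that $Q_p$ always contains the alternating group. The main result of Meiri and Puder is the following.

\begin{thm}[{Meiri--Puder \cite[Theorems 1.3 and 1.4]{MP}}]\label{thm:main}
Suppose that $Q_p$ is transitive, and that one of the following holds:
\begin{enumerate}
\item $p\equiv1\,(4)$;
\item $p\equiv3\,(4)$, and $\frac{3+\sqrt5}{2}\in\F_{p^2}^*$ has order at least $32\sqrt{p+1}$.
\end{enumerate}
Then $Q_p\ge\Alt(Y^*(p))$.
\end{thm}

\begin{cor}[\cite{MP}]\label{cor:density}
The primes for which $Q_p\ge\Alt(Y^*(p))$ have density $1$.
\end{cor}

The difficulty lies in the second case of the theorem. There Meiri and Puder prove that $Q_p$ is primitive, and then go through the list, due to Guralnick and Magaard \cite{GM}, of the primitive groups in which some non-identity element fixes at least half of the points. That list rests on the classification of finite simple groups (CFSG). The version for the largest orbit by Bell, Booher, Chen and Liu \cite[Section 4]{BBCL} also uses the CFSG, and we know of no earlier proof that avoids it.

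The purpose of this paper is a complete proof of Theorem \ref{thm:main} that uses no list of groups and no structure theory of primitive groups. The only results quoted are Theorem \ref{thm:jordan} (Jordan) and Theorem \ref{thm:weil} (Weil).

\subsection*{Double Transitivity}

The new ingredient is the following statement, which needs no assumption on $\frac{3+\sqrt5}{2}$.

\begin{thm}\label{thm:2trans}
If $p\equiv3\,(4)$ and $Q_p$ is primitive, then $Q_p$ is doubly transitive.
\end{thm}

Here is the idea. The map $[x,y,z]\mapsto[x,z,xz-y]$ preserves a partition of $Y^*(p)$ into two nearly equal parts, and its orders on the two parts are coprime. Define the distance between two points as the probability that a random translate of this partition separates them. A trace computation shows that the distance exceeds $\frac12$ on one orbit of pairs and is below $\frac14$ on all others. By the triangle inequality, being at distance less than $\frac14$ is then an equivalence relation, and in a primitive group it must be equality.

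Once $Q_p$ is doubly transitive, a nineteenth-century argument finishes the proof, because a power of the same map moves only about a quarter of the points.

\begin{rem}[Regarding the sources of the arguments]
The proof for $p\equiv1\,(4)$ is that of \cite{MP}. The strategy for primitivity when $p\equiv3\,(4)$ is also theirs; we shorten it by replacing their separate hyperbolic and elliptic computations with the single Lemma \ref{lem:sum}. One of the two inequalities in the proof of Lemma \ref{lem:dim} is a case of Scott's inequality \cite{Scott}. Lemma \ref{lem:bochert} is a weak form of Bochert's bound on the minimal degree \cite{Bochert} (see \cite[\S15]{Wielandt}), and we follow his commutator method. All of these are proved in full below.
\end{rem}

Section \ref{sec:prelim} describes the rotations of the Markoff surface. Sections \ref{sec:1mod4} and \ref{sec:3mod4} treat the two cases of Theorem \ref{thm:main}. Theorem \ref{thm:2trans} is proved in Section \ref{sec:2trans}, which can be read directly after Section \ref{sec:prelim}. Appendix \ref{sec:order} recalls how Corollary \ref{cor:density} follows.

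\section{Preliminaries}\label{sec:prelim}

\subsection*{Further notation}

\begin{itemize}
\item We write $Y=Y^*(p)$, $n=|Y|$ and $o=[3,3,3]\in Y$.
\item $\chi$ is the quadratic character of $\F_p$, and $i\in\F_{p^2}$ is a square root of $-1$.
\item $C_j(\pm x)$ is the set of points of $Y$ whose $j$-th coordinate is $\pm x$.
\item A \emph{block} is a non-empty set $B\subseteq Y$ such that, for every $g\in Q_p$, either $gB=B$ or $gB\cap B=\emptyset$. It is \emph{proper} if $B\ne Y$. A transitive group is primitive when all its proper blocks are singletons.
\item $\tau_{(12)}$ and $\tau_{(23)}$ are transpositions of coordinates. We put
\[
S(x,y,z)=(y,x,xy-z),\qquad U(x,y,z)=(z,x,y),\qquad Q_p^+=\langle S,U\rangle\le Q_p.
\]
Thus $S^2=U^3=1$ and $Uo=o$.
\end{itemize}

\subsection*{Rotation elements}

Let $\rot_1=SU$, which is the map $(x,y,z)\mapsto(x,z,xz-y)$, and let $\rot_2=U\rot_1U^{-1}$ and $\rot_3=U\rot_2U^{-1}$. The rotation $\rot_j$ preserves the $j$-th coordinate. By conjugation, each statement about $\rot_1$ below has a counterpart for $\rot_2$ and $\rot_3$.

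\begin{lem}\label{lem:gen}
Any two of the three rotations generate $Q_p^+$. If $Q_p$ is transitive, so is $Q_p^+$.
\end{lem}

\begin{proof}
Since $\rot_2\rot_1=US\cdot SU=U^{-1}$, the first two rotations generate $Q_p^+$. Conjugating by $U$ gives the other pairs. The involution $\tau_{(12)}$ commutes with $S$ and inverts $U$, and $R_3=S\tau_{(12)}$. Hence $Q_p=Q_p^+\langle\tau_{(12)}\rangle$. As $\tau_{(12)}$ fixes $o$, we get $Q_po=Q_p^+o$.
\end{proof}

We recall the description of the cycles of $\rot_1$ from \cite{BGS}. Let $x\in\F_p\setminus\{0,\pm2\}$, and write $x=\omega+\omega^{-1}$ with $\omega\in\F_{p^2}$. One calls $x$ \emph{hyperbolic} if $\chi(x^2-4)=1$, in which case $\omega^{p-1}=1$, and \emph{elliptic} if $\chi(x^2-4)=-1$, in which case $\omega^{p+1}=1$. The solutions with first coordinate $x$ are the rational points of the conic
\[
C:\quad y^2-xyz+z^2=-x^2,
\]
on which $\rot_1$ acts by the matrix $M=\left(\begin{smallmatrix}0&1\\-1&x\end{smallmatrix}\right)$. This matrix lies in the commutative algebraic group
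\[
T=\{aI+bM \mid a^2+xab+b^2=1\}\le \mathrm{SL}_2,
\]
which is itself a smooth conic over $\F_p$.

In the coordinates $\xi=z-\omega^{-1}y$ and $\eta=z-\omega y$, the conic $C$ is $\xi\eta=-x^2$. The group $T$ consists of the maps $(\xi,\eta)\mapsto(t\xi,t^{-1}\eta)$, and $M$ corresponds to $t=\omega$. So $T$ acts simply transitively on $C$ over $\overline{\F}_p$. For hyperbolic $x$, the rational points of $C$ and $T$ are given by $\xi,\eta,t\in\F_p^*$. For elliptic $x$ they are given by $\eta=\xi^p$ and $t^{p+1}=1$, and $C(\F_p)\neq\emptyset$ because the norm $\F_{p^2}^*\to\F_p^*$ is onto. Since $C_1(\pm x)=C(\F_p)/\{\pm1\}$, we obtain:

\begin{lem}\label{lem:conic}
The group $T(\F_p)/\{\pm1\}$ is cyclic, of order $\frac{p-1}2$ for hyperbolic $x$ and $\frac{p+1}2$ for elliptic $x$. It acts simply transitively on $C_1(\pm x)$, and $\rot_1$ acts as the class of $\omega$. In particular, all cycles of $\rot_1$ on $C_1(\pm x)$ have the same length $d(x)$, the order of this class.
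\end{lem}

\section{Alternating Group for \texorpdfstring{$p\equiv1\,(4)$}{p = 1 (4)}}\label{sec:1mod4}

In this case a power of $\rot_1$ is a $p$-cycle, so the following theorem is available.

\begin{thm}[{Jordan, see \cite[Theorem 3.3E]{DM}}]\label{thm:jordan}
If a primitive group of degree $n$ contains a cycle whose length is a prime not exceeding $n-3$, then it contains $\Alt(n)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main} when $p\equiv1\,(4)$]
For $x=2$, equation \eqref{eq:markoff} reads $(z-y)^2=-4$. So $C_1(\pm2)$ consists of the $p$ points $[2,y,y+2i]$, and $\rot_1$ acts on them by $y\mapsto y+2i$. Also, $\rot_1^2$ is trivial on $C_1(0)$. With Lemma \ref{lem:conic}, this shows that $\sigma=\rot_1^{p^2-1}$ is a $p$-cycle supported on $C_1(\pm2)$. Since $n\ge|C_1(\pm2)\cup C_2(\pm2)|=2p-2\ge p+3$, it suffices by Theorem \ref{thm:jordan} to prove that $Q_p$ is primitive.

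Let $B$ be a block with at least two points. After translating, we may assume that it contains $[2,2,2+2i]$. If $\sigma B\ne B$, then $\sigma$ fixes no point of $B$, and the $p$ disjoint sets $\sigma^jB$ all lie in $C_1(\pm2)$, which is too small to hold them. Hence $\sigma B=B$, so $C_1(\pm2)\subseteq B$, and therefore $\rot_1B=B$. In the same way $\rot_2B=B$. By Lemma \ref{lem:gen}, $B=Y$.
\end{proof}

\section{Alternating Group for \texorpdfstring{$p\equiv3\,(4)$}{p = 3 (4)}}\label{sec:3mod4}

In this section $p=4k+3$ with $k\ge1$, and $Q_p$ is assumed transitive. No point of $Y$ has a coordinate $0$ or $\pm2$, since $-1$ is not a square in $\F_p$. Thus $Y=H\sqcup E$, where $H$ and $E$ are the sets of points with hyperbolic and with elliptic first coordinate, respectively.

The hyperbolic values $\pm x$ correspond, through the class $c$ of $\omega$, to the pairs $\{c,c^{-1}\}$ with $c\ne c^{-1}$ in a cyclic group of order $2k+1$. The non-zero elliptic values correspond to such pairs in a cyclic group of order $2k+2$. (The condition $c=c^{-1}$ means $\omega^2=\pm1$, that is, $x\in\{0,\pm2\}$.) Each group has $k$ such pairs. So Lemma \ref{lem:conic} gives
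\begin{equation}\label{eq:sizes}
|H|=k(2k+1),\qquad |E|=k(2k+2),\qquad n=k(4k+3),
\end{equation}
and
\begin{equation}\label{eq:coprime}
\rot_1^{2k+1}\text{ is trivial on }H,\qquad \rot_1^{2k+2}\text{ is trivial on }E.
\end{equation}

Besides Theorem \ref{thm:2trans}, we need two propositions.

\begin{prop}\label{prop:prim}
If $d(3)>16\sqrt p$, then $Q_p$ is primitive.
\end{prop}

\begin{prop}\label{prop:alt}
If $p\ge79$ and $Q_p$ is doubly transitive, then $Q_p\ge\Alt(Y)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main} when $p\equiv3\,(4)$, assuming these three results]
The number $\omega=\frac{3+\sqrt5}2$ satisfies $\omega+\omega^{-1}=3$, so $\omega^{d(3)}=\pm1$. The hypothesis therefore gives $32\sqrt{p+1}\le2d(3)\le p+1$. Hence $d(3)>16\sqrt p$ and $p\ge1023$. Now apply Proposition \ref{prop:prim}, Theorem \ref{thm:2trans} and Proposition \ref{prop:alt} in turn.
\end{proof}

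\subsection{Primitivity of \texorpdfstring{$Q_p$}{Qp}}\label{sec:prim}

We use Weil's bound in the following form.

\begin{thm}[Weil \cite{Weil}]\label{thm:weil}
The number of rational points on a smooth, projective, geometrically irreducible curve of genus $g$ over $\F_p$ differs from $p+1$ by at most $2g\sqrt p$.
\end{thm}

For $u=[x,y,z]\in Y$, let $\varepsilon(u)=\chi(y^2-4)\in\{\pm1\}$. This sign records whether the second coordinate is hyperbolic or elliptic.

\begin{lem}\label{lem:sum}
If $s\ge1$ and $u_1,\dots,u_s$ are distinct points of $C_1(\pm x)$, then
\[
\Bigg|\sum_{j=0}^{d(x)-1}\ \prod_{\ell=1}^s\varepsilon(\rot_1^ju_\ell)\Bigg|\le2s\sqrt p.
\]
\end{lem}

\begin{proof}
The function $\varphi=y^2-4$ has four zeros on $C$, all simple. They are $\pm w$ and $\pm\bar w$, where $w=(2,x+2i)$ and $\bar w=(2,x-2i)$ are linearly independent and are exchanged by Frobenius. No $c\in T(\F_p)\setminus\{\pm1\}$ takes a zero to a zero. Indeed, $T$ acts freely, so $cw\ne\pm w$ and $c\bar w\neq\pm\bar w$. The equations $cw=\pm\bar w$ and $c\bar w=\pm w$, with the same sign, are equivalent by Frobenius, and together they give $\det c=-1$.

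Represent each $u_\ell$ by a point of $C(\F_p)$. Any two of these differ by an element of $T(\F_p)\setminus\{\pm1\}$, so no two of the functions $t\mapsto\varphi(tu_\ell)$ on $T$ share a zero. Let $m$ be the index of $\langle M,-I\rangle$ in the cyclic group $T(\F_p)$, and put
\[
f(t)=\prod_{\ell=1}^s\varphi(t^mu_\ell).
\]
Then $\sum_{t\in T(\F_p)}\chi(f(t))$ is $2m$ times the sum in the statement.

As $p\nmid m$, the function $f$ has $4sm$ zeros on $T$, all simple. Since $y=(\xi-\eta)/(\omega-\omega^{-1})$, it has a pole of even order $2sm$ at each of the two points at infinity of $T$. Adjoining $\sqrt f$ thus defines a geometrically irreducible double cover, of genus $2sm-1$, of the projective closure of $T$. That closure has $p+1$ rational points, at most two of them at infinity, and the cover has $1+\chi(f(t))$ rational points above $t\in T(\F_p)$. By Theorem \ref{thm:weil},
\[
\Bigg|\sum_{t\in T(\F_p)}\chi(f(t))\Bigg|\le(4sm-2)\sqrt p+2\le4sm\sqrt p.\qedhere
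\]
\end{proof}

\begin{lem}\label{lem:block}
If a proper block $B$ contains two distinct points $u,v$ of $C_1(\pm x)$, then $d(x)\le16\sqrt p$.
\end{lem}

\begin{proof}
Put $B_j=\rot_1^jB$ and $e_j=\varepsilon(\rot_1^ju)\,\varepsilon(\rot_1^jv)$. If $e_j=-1$, then $B_j$ contains a point with hyperbolic second coordinate and a point with elliptic second coordinate. By \eqref{eq:coprime}, each of $\rot_2^{2k+1}$ and $\rot_2^{2k+2}$ fixes a point of $B_j$, so $\rot_2B_j=B_j$. Since $\rot_1$ moves the third coordinate to the second place, $e_{j+1}=-1$ likewise implies $\rot_3B_j=B_j$. By Lemma \ref{lem:gen}, these cannot both happen. Summing over $j$ modulo $d(x)$, we get
\[
0=\sum_j(1-e_j)(1-e_{j+1})=d(x)-2\sum_je_j+\sum_je_je_{j+1}.
\]
By Lemma \ref{lem:sum}, $|\sum e_j|\le4\sqrt p$. The last sum is the one attached to the points $u,v,\rot_1u,\rot_1v$. We cancel any point that occurs twice. Two or four points remain, since $d(x)\ge3$ prevents $\rot_1$ from preserving $\{u,v\}$. Hence $|\sum e_je_{j+1}|\le8\sqrt p$, and $d(x)\le16\sqrt p$.
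\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:prim}]
Let $B$ be a proper block containing $o$, and let $u=[a,b,c]\in B$. We must show that $u=o$. The element $\rot_1^{d(a)}$ fixes $u$, so it preserves $B$, and by Lemma \ref{lem:block} it fixes $o$. Thus $d(a)\ge d(3)>16\sqrt p$. Next, $\tau_{(23)}$ fixes $o$, so it preserves $B$, and by Lemma \ref{lem:block} it fixes $u$. Thus $b^2=c^2$. The same argument for $Uu\in B$ gives $a^2=b^2$. So $u=[x,x,x]$ for some $x\ne0$, and \eqref{eq:markoff} forces $x=3$.
\end{proof}

\subsection{Deducing double transitivity from primitivity}\label{sec:2trans}

We regard elements of $Q_p$ as permutation matrices acting on the Euclidean space $\mathbb R^Y$. The first step bounds the fixed space of $\rot_1$ in each subrepresentation.

\begin{lem}\label{lem:dim}
Let $W\le\mathbb R^Y$ be a $Q_p$-invariant subspace orthogonal to the constants, and let $F\le W$ be the space of vectors fixed by $\rot_1$. Then
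\[
\dim F\le\tfrac14\tr\big((1-S)|_W\big).
\]
\end{lem}

\begin{proof}
Let $L\le W$ be the space of vectors fixed by $U$. As $\rot_1=SU$, every $f\in F$ satisfies $Sf=Uf$.

The operator $1+U+U^2$ maps $F$ into $L$. If it kills $f\in F$, then the span of $f$ and $Uf$ is invariant under both $U$ and $S$, and is also killed by $1+U+U^2$. Since $Uo=o$, all functions in this span vanish at $o$. Since $Q_p^+$ is transitive, they vanish everywhere. Hence $\dim F\le\dim L$.

The operator $1-S$ is injective on $F$ and on $L$, because a vector in either kernel is fixed by both $S$ and $U$, so it is constant and therefore zero. The two images are orthogonal: for $f\in F$ and $l\in L$,
\[
\langle(1-S)f,(1-S)l\rangle=2\langle f-Sf,l\rangle=2\langle f-Uf,l\rangle=0.
\]
Therefore $2\dim F\le\dim F+\dim L\le\dim\,(1-S)W=\frac12\tr\big((1-S)|_W\big)$.
\end{proof}

For $u,v\in Y$, let $\delta(u,v)$ be the proportion of $g\in Q_p$ for which $gH$ contains exactly one of $u$ and $v$, with $\delta(u,u)=0$. The function $\delta$ is symmetric and $Q_p$-invariant, and it satisfies the triangle inequality. By \eqref{eq:sizes} we have $|E|-|H|=k$ and $k^2<n/2$. So the mean of $\delta$ over pairs of distinct points is
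\begin{equation}\label{eq:mean}
\bar\delta=\frac{2|H||E|}{n(n-1)}=\frac{n^2-k^2}{2n(n-1)}>\frac12+\frac1{4(n-1)}.
\end{equation}

\begin{lem}\label{lem:trace}
Let $A$ be a real $Y\times Y$ matrix that commutes with $Q_p$ and whose columns sum to zero. Then
\[
\sum_{u,v}\delta(u,v)A(u,v)^2\le\tfrac14\tr\big((1-S)AA^{\top}\big).
\]
\end{lem}

\begin{proof}
Let $P$ be the orthogonal projection onto the vectors fixed by $\rot_1$, so that $(PA)(u,v)$ is the average of $A(\rot_1^ju,v)$ over $j$. Suppose that $H$ contains exactly one of $u,v$. By \eqref{eq:coprime} and the Chinese Remainder Theorem, for each $j$ some power of $\rot_1$ takes $(u,v)$ to $(\rot_1^ju,v)$. Hence $(PA)(u,v)=A(u,v)$. It follows that
\[
\sum_{(u,v)\text{ separated by }H}A(u,v)^2\le\sum_{u,v}(PA)(u,v)^2=\tr(PAA^\top).
\]
The left side does not change when $H$ is replaced by $gH$ with $g\in Q_p$. Averaging over $g$ shows that it equals $\sum\delta(u,v)A(u,v)^2$.

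The matrix $AA^\top$ is positive semidefinite, commutes with $Q_p$ and kills the constants. So Lemma \ref{lem:dim} applies to each of its eigenspaces $W_\lambda$ with $\lambda>0$, and
\[
\tr(PAA^\top)=\sum_{\lambda>0}\lambda\tr(P|_{W_\lambda})\le\tfrac14\sum_{\lambda>0}\lambda\tr\big((1-S)|_{W_\lambda}\big)=\tfrac14\tr\big((1-S)AA^\top\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2trans}]
Let $O$ be an orbit of $Q_p$ on ordered pairs of distinct points. Write $|O|=\mu\,n(n-1)$, and let $\delta_O$ be the value of $\delta$ on $O$. Define
\[
A(u,u)=0,\qquad A(u,v)=\mathbf 1_O(u,v)-\mu\quad(u\ne v).
\]
This matrix commutes with $Q_p$, and by transitivity its rows and columns sum to zero. Off the diagonal, $A(u,v)^2=(1-2\mu)\mathbf 1_O(u,v)+\mu^2$. Thus
\[
\sum_{u,v}\delta(u,v)A(u,v)^2=\mu\,n(n-1)\big[(1-2\mu)\delta_O+\mu\bar\delta\,\big].
\]
Let $J$ be the all-ones matrix and $D=A+\mu J$. Then $DD^\top=AA^\top+\mu^2nJ$ and $(1-S)J=0$. The entries of $D$ are non-negative, so $\tr(SDD^\top)\ge0$. Thus
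\[
\tr\big((1-S)AA^\top\big)=\tr\big((1-S)DD^\top\big)\le\tr(DD^\top)=\mu\,n(n-1)+\mu^2n.
\]
Lemma \ref{lem:trace} now gives $(1-2\mu)\delta_O+\mu\bar\delta\le\frac14+\frac{\mu}{4(n-1)}$. Substituting \eqref{eq:mean}, we arrive at
\begin{equation}\label{eq:gap}
(1-2\mu)\left(\delta_O-\tfrac14\right)<0.
\end{equation}

By \eqref{eq:gap}, every orbit has $\delta_O<\frac14$ or $\mu>\frac12$, and the latter can hold for at most one orbit. Since $\bar\delta>\frac12$, we conclude that $\delta>\frac12$ on exactly one orbit, and $\delta<\frac14$ on all other pairs. In particular, $\delta$ takes no value in $[\frac14,\frac12]$.

By the triangle inequality, $\delta(u,v)<\frac14$ is therefore an equivalence relation on $Y$. It is $Q_p$-invariant and has more than one class. As $Q_p$ is primitive, its classes are singletons. So all pairs of distinct points lie in the one orbit on which $\delta>\frac12$.
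\end{proof}

\subsection{Deducing Alternating group from double transitivity}\label{sec:alt}

\begin{lem}[Bochert]\label{lem:bochert}
Let $G$ be a doubly transitive group of degree $n\ge1500$. If some non-identity element of $G$ moves at most $3n/10$ points, then $G\ge\Alt(n)$.
\end{lem}

\begin{proof}
Choose $1\ne g\in G$ whose support $\Sigma$ has the least possible size $m$. If $m\le3$, Theorem \ref{thm:jordan} applies. Suppose then that $4\le m\le3n/10$.

Let $h\in G$ be uniformly random, and put $g'=hgh^{-1}$ and $\Delta=\Sigma\cap h\Sigma$. By double transitivity, $|\Delta|$ has the same mean and variance as if $h\Sigma$ were a uniformly random $m$-set. These are
\[
\frac{m^2}n\qquad\text{and}\qquad\frac{m^2(n-m)^2}{n^2(n-1)}.
\]
Fix $u\in\Sigma$. With probability $\frac{2m(n-m)}{n(n-1)}$, the support $h\Sigma$ of $g'$ contains exactly one of $u$ and $gu$. In that event $g$ does not preserve $h\Sigma$, so the commutator $gg'g^{-1}g'^{-1}$ is non-trivial. This commutator fixes every point outside $\Delta\cup g\Delta\cup g'\Delta$, so $|\Delta|\ge\lceil m/3\rceil$ by the choice of $m$. Chebyshev's inequality yields
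\[
\Big(\Big\lceil\frac m3\Big\rceil-\frac{m^2}n\Big)^2\le\frac{m(n-m)}{2n}<\frac m2.
\]
This is false for $m=4$. For $m\ge5$ it implies $m\big(\frac13-\frac mn\big)^2<\frac12$. But the left side is a log-concave function of $m\in[5,3n/10]$, and its values at the endpoints are at least $5(0.33)^2>\frac12$ and $n/3000\ge\frac12$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:alt}]
The element $g=\rot_1^{(2k+1)(k+1)}$ is trivial on $H$. For elliptic $x$, Lemma \ref{lem:conic} shows that $g$ is non-trivial on $C_1(\pm x)$ exactly when the class $c$ of $\omega$ is a non-square in the cyclic group of order $2k+2$. There are at most $\frac{k+1}2$ pairs $\{c,c^{-1}\}$ of distinct non-squares, and a generator supplies at least one. Each such $C_1(\pm x)$ has $2k+2$ points. So $g\ne1$, and $g$ moves at most $(k+1)^2$ points.

Since $k\ge19$, we have $n=k(4k+3)\ge1500$ and $(k+1)^2\le3n/10$. Lemma \ref{lem:bochert} now gives $Q_p\ge\Alt(Y)$.
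\end{proof}

The proof of Theorem \ref{thm:main} is complete.

\appendix

\section{On the order of \texorpdfstring{$\frac{3+\sqrt5}2$}{(3+sqrt 5)/2} modulo most primes}\label{sec:order}

The following argument is the one in Carmon's appendix to \cite{MP}, which adapts an idea of Erd\H{o}s and Murty. It uses this consequence of \cite[Theorems 1 and 6]{Ford}. There is an absolute constant $c>0$ such that, if $N$ is large, $100\le y\le\sqrt N$ and $2y\le z=y^{1+\theta}\le y^2$, then the number of primes $p\le N$ for which $p-1$ or $p+1$ has a divisor in $(y,z]$ is $O(\theta^cN/\log N)$.

\begin{proof}[Proof of Corollary \ref{cor:density}]
By \cite{BGS}, $Q_p$ is transitive for a set of primes of density $1$. So it suffices to show that $\omega=\frac{3+\sqrt5}2$ has order at most $z=33\sqrt N$ modulo only $o(N/\log N)$ primes $5<p\le N$. Put $y=\sqrt N/\log N$.

If the order is at most $y$, then $p$ divides $\prod_{1\le j\le y}(\omega^j+\omega^{-j}-2)$. This is a positive integer smaller than $3^{y^2}$, so it has $O(N/\log^2N)$ prime factors. If the order lies in $(y,z]$, then it is a divisor of $p-1$ or $p+1$ in that interval. Ford's estimate then applies, with $\theta=O(\log\log N/\log N)$, and bounds the number of these primes by $o(N/\log N)$.
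\end{proof}

\end{document}
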